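# All faces of the Shi arrangement and core partitions, in every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis gave bijections from the regions and the bounded regions of the $m$-Shi arrangement of type $A$ to two sets of core partitions. We extend both bijections to faces of every dimension and to every irreducible crystallographic root system. Faces of codimension $k$ correspond to cores with $k$ marked short gaps. This gives closed formulas for all face numbers in terms of the coefficients of the highest root, extending a type $A$ formula of Athanasiadis from 1996. The same cores give type-uniform formulas for the numbers of flats, the Whitney polynomial and the Tutte polynomial.

## 1. Introduction

### Notation

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r\ge2$, viewed as a set of linear forms on a Euclidean space $V$. It has Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_r$ and highest root $\theta=\sum c_i\alpha_i$. Put
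$$I=\{0,\dots,r\},\qquad \alpha_0=-\theta,\qquad c_0=1,\qquad c_K=\sum_{i\in K}c_i\quad(K\subseteq I).$$
The Coxeter number is $h=c_I$. Let $Q\subseteq P\subset V$ be the coroot and coweight lattices. Define $\rho\in P$ by $\alpha_i(\rho)=1$ for $i\ge1$, and put $o=\rho/h$.

For $t>0$ put $a_0^t=t-\theta$ and $a_i^t=\alpha_i$ for $i\geq 1$, so that $\sum_{i\in I} c_ia_i^t=t$. Write $a_i=a_i^1$. The fundamental alcove $A_0$ is defined by $a_i>0$ for all $i\in I$, and its dilate $tA_0$ by $a_i^t>0$ for all $i\in I$. Note that $o\in A_0$.

Fix an integer $m\ge1$. The *$m$-Shi arrangement* $\mathcal S$ consists of the hyperplanes $\{\alpha=k\}$ with $\alpha\in\Phi^+$, $k\in\mathbb Z$ and $-m<k\le m$. A *face* is a nonempty set obtained by prescribing one of $<,=,>$ for every hyperplane. The regions are the faces of codimension $0$. A *flat* is a nonempty intersection of hyperplanes of $\mathcal S$, including $V$ itself.

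### Previous results

**Regions.** In type $A_{n-1}$, Fishel and Vazirani [FV] matched dominant regions with simultaneous cores. Davis [D] extended this to bijections from all regions to Fayers' set of $n$-cores $C_n^{(mn+1)}$, and from all bounded regions to $C_n^{(mn-1)}$. He asked how far his results extend beyond type $A$.

In arbitrary type, Thiel [T], building on Shi [S] and Sommers [So], gave a bijection from the regions to $Q/(mh+1)Q$ through their minimal alcoves. Minimal elements of Shi regions exist in all Coxeter groups [DFHM]. The characteristic polynomial of $\mathcal S$ is $(q-mh)^r$ in all types [Y1].

**Faces and flats.** Here the enumerations known to me are confined to type $A$. Athanasiadis [A1, A2] proved that in type $A_{n-1}$ the number of faces of codimension $k$ is
$$\binom nk\sum_{l=0}^k(-1)^l\binom kl\bigl(m(n-l)+1\bigr)^{n-1};\tag{1}$$
see also Ehrenborg [E]. Levear [L] gave a bijective proof using decorated trees. Also in type $A$, the flats are enumerated in [NT], and the Tutte polynomial of the Shi arrangement is treated in [Ar].

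### Results

For a positive integer $t$, define the set of *cores*
$$C^{(t)}=\{v\in Q:\ |\alpha(o-v)|<t\text{ for all }\alpha\in\Phi\}.$$
No root vanishes at $o-v$, so there is a unique $g_v\in W$ for which $y_v=g_v^{-1}(o-v)$ is dominant. The *gaps* of $v\in C^{(t)}$ are the positive numbers $a_i^t(y_v)$, $i\in I$. The *short gaps* are indexed by
$$\operatorname{Sh}(v)=\{i\in I:\ a_i^t(y_v)<m\}.$$
For $J\subsetneq I$, let $p_J$ be the barycentre of the face of $\overline{A_0}$ defined by $a_j=0$ for $j\in J$.

**Theorem A.** *Let $\varepsilon=\pm1$ and $t=mh+\varepsilon$. Consider all pairs $(v,J)$ with $v\in C^{(t)}$, $J\subseteq\operatorname{Sh}(v)$ and $J\ne I$. Let $F(v,J)$ be the face of $\mathcal S$ containing the point*
$$v+g_v(m\rho+\varepsilon p_J).$$
*Then $F(v,J)$ has codimension $|J|$. The map $(v,J)\mapsto F(v,J)$ is a bijection onto the set of all faces if $\varepsilon=1$, and onto the set of all bounded faces if $\varepsilon=-1$.*

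In type $A_{n-1}$ this is a statement about partitions. As in [D], identify $v\in Q\subset\mathbb Z^n$ with the $n$-core whose $n$-set is $\{nv_i+i-1:1\le i\le n\}$, and sort this set as $X_1<\dots<X_n$. The $i$th coordinate of $n(o-v)$ is $\frac{n-1}2-(nv_i+i-1)$. Hence $C^{(t)}$ is exactly the set $C_n^{(t)}$ of [F, D], defined by $X_n-X_1<nt$. The gaps, multiplied by $n$, are
$$X_2-X_1,\quad\dots,\quad X_n-X_{n-1},\quad X_1+nt-X_n.$$
Thus *faces of codimension $k$ correspond to cores in $C_n^{(mn+1)}$ with $k$ of these differences marked, each marked difference being less than $mn$*. The same holds for bounded faces and $C_n^{(mn-1)}$, for $0\le k\le n-1$.

**Corollary B.** *Let $f_k^{+}$ and $f_k^{-}$ be the numbers of faces and of bounded faces of codimension $k$. For $0\le k\le r$,*
$$f_k^{\pm}=\sum_{\substack{J\subseteq I\\|J|=k}}\ \sum_{K\subseteq J}(-1)^{|K|}\bigl(m(h-c_K)\pm1\bigr)^r .$$

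In type $A$ all $c_i$ equal $1$, and we recover (1). For $m=1$, some other values are:

| type | $c_0,\dots,c_r$ (sorted) | $f_0^+,\dots,f_r^+$ |
|---|---|---|
| $B_2$ | 1, 1, 2 | 25, 34, 10 |
| $G_2$ | 1, 2, 3 | 49, 70, 22 |
| $B_3$, $C_3$ | 1, 1, 2, 2 | 343, 690, 420, 72 |
| $D_4$ | 1, 1, 1, 1, 2 | 2401, 6196, 5548, 1968, 216 |
| $F_4$ | 1, 2, 2, 3, 4 | 28561, 76226, 70802, 26112, 2976 |

The cores also describe the flats. For a flat $X$, let $\chi_X(q)$ be the characteristic polynomial of the arrangement induced by $\mathcal S$ on $X$. Let $\Psi_X\subseteq\Phi$ consist of the roots $\pm\alpha$ for which some hyperplane $\{\alpha=k\}$ of $\mathcal S$ contains $X$. For $J\subsetneq I$ and $s\in(0,1)^J$, put
$$\Psi_J(s)=\Phi\cap\Bigl\{\pm\sum_{j\in J}n_j\alpha_j:\ n_j\in\mathbb Z_{\ge0},\ \sum_{j\in J}n_js_j<1\Bigr\}.$$

**Theorem C.** *For every $W$-invariant real function $\varphi$ on the subsets of $\Phi$,*
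$$\sum_{X}\varphi(\Psi_X)\chi_X(q)=\sum_{J\subsetneq I}\frac{r!\,m^{|J|}\prod_{j\in J}c_j}{(r-|J|)!}\int_{(0,1)^J}\varphi(\Psi_J(s))\Bigl(q-mh+m\sum_{j\in J}c_j(1-s_j)\Bigr)^{r-|J|}ds,$$
*where $X$ runs over all flats. In particular:*

*(a) The Whitney polynomial of $\mathcal S$ is given, for $0\le k\le r$, by*
$$\sum_{\operatorname{codim}X=k}\chi_X(q)=\sum_{|J|=k}\ \sum_{K\subseteq J}(-1)^{k-|K|}\bigl(q-m(h-c_K)\bigr)^r.$$

*(b) With $e_k$ the elementary symmetric polynomial, the number of flats of codimension $k$ is*
$$\frac{r!}{(r-k)!}\,m^k\,e_k(c_0,\dots,c_r).$$
*The number of these flats with $\Psi_X$ in a prescribed $W$-orbit is $m^k$ times its value at $m=1$.*

*(c) The coboundary polynomial $\bar\chi_m(q,x)=\sum_Xx^{|\Psi_X|/2}\chi_X(q)$, which is equivalent to the Tutte polynomial [Ar], is the case $\varphi(\Psi)=x^{|\Psi|/2}$. It satisfies*
$$\bar\chi_m(q,x)=m^r\,\bar\chi_1(q/m,x).$$

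**What is new.** The case $J=\emptyset$, $\varepsilon=1$ of Theorem A is Thiel's bijection, up to conventions. Section 6 recovers Davis's two bijections from the case $J=\emptyset$ and shows that his formula works in every type. To my knowledge, Theorem A in positive codimension is new even in type $A$. Corollary B and Theorem C in positive codimension are new for general root systems.

## 2. Cores and dilated alcoves

An *affine root* is a function $a=\alpha+k$ with $\alpha\in\Phi$ and $k\in\mathbb Z$. Write $H_a$ for its zero set. The *alcoves* are the regions of the arrangement of all $H_a$. Since $0<\alpha(o)<1$ for $\alpha\in\Phi^+$, the number $a(o)$ is never an integer, and
$$H_a\in\mathcal S\iff|a(o)|<m.\tag{2}$$
All our arguments rest on this description of $\mathcal S$.

The *wall roots* of an alcove $A$ are the $r+1$ affine roots that are positive on $A$ and vanish on one of its facets. We use the following standard facts about affine Weyl groups (see [H]).

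- The group $\widetilde W=Q\rtimes W$ acts simply transitively on the alcoves. Each of its orbits in $V$ meets $\overline{A_0}$ exactly once.
- The wall roots of $A$ form a basis of the space of affine functions, and any $r$ of them have linearly independent linear parts.
- Every affine root positive on $A$ is a nonnegative integer combination of the wall roots of $A$.

By dilation, the same facts hold for the group $tQ\rtimes W$, the functions $\alpha+kt$ and the simplex $tA_0$.

For a proper subset $E$ of the wall roots of $A$, put $X_E=\bigcap_{b\in E}H_b$. This affine subspace has codimension $|E|$, and an affine function vanishing on it lies in the span of $E$. Hence:

$(*)$ *An affine root that is positive on $A$ and vanishes on $X_E$ is a nonnegative integer combination of $E$.*

Normalize volume so that every alcove has volume $1$. For $v\in C^{(t)}$ define $u_v\in\widetilde W$ by $u_v(x)=g_v^{-1}(x-v)$. Thus $y_v=u_v(o)$.

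**Lemma 1.** *Let $t$ be a positive integer.*

*(a) The map $v\mapsto u_v$ is a bijection from $C^{(t)}$ onto $\{u\in\widetilde W:u(o)\in tA_0\}$. So each alcove in $tA_0$ contains $y_v$ for exactly one $v$.*

*(b) $C^{(t)}$ is a set of representatives for $Q/tQ$.*

*(c) If $K\subseteq I$ and $t\ge mc_K$, then exactly $(t-mc_K)^r$ cores $v\in C^{(t)}$ satisfy $\operatorname{Sh}(v)\cap K=\emptyset$.*

*Proof.* (a) Each $u\in\widetilde W$ is uniquely of the form $x\mapsto g^{-1}(x-v)$ with $g\in W$ and $v\in Q$. A strictly dominant point lies in $tA_0$ exactly when all roots have absolute value less than $t$ on it. So $u(o)\in tA_0$ if and only if $v\in C^{(t)}$ and $g=g_v$.

(b) Let $v\in Q$. No root takes an integer value at $o-v$. Hence there is a unique $(\mu,g)\in tQ\times W$ with $o-v\in\mu+g(tA_0)$. Then $v+\mu$ is the unique element of $C^{(t)}$ congruent to $v$.

(c) The condition says that $y_v$ lies in the simplex defined by $a_i^t>m$ for $i\in K$ and $a_i^t>0$ for $i\notin K$. This simplex is a translate of $(t-mc_K)A_0$, and is empty if $t=mc_K$. It is bounded by hyperplanes $H_a$, so the number of alcoves in it equals its volume. Now apply (a). ∎

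## 3. Terminal alcoves

In Sections 3, 4 and 6 we fix $\varepsilon=\pm1$ and $t=mh+\varepsilon$.

This section treats minimal and maximal alcoves together. For $\varepsilon=1$ its content is essentially known [S, T, CH, DFHM], and maximal alcoves of dominant regions appear in [AT]. We give a short proof covering all the cases we need, in the style of Newman's diamond lemma.

Let $\ell(A)$ be the number of hyperplanes $H_a$ separating the alcove $A$ from $o$. Call a wall root $b$ of $A$ *active* if $\varepsilon b(o)<0$. Crossing an active wall lowers $\varepsilon\ell$ by one.

A *move* takes an alcove to its neighbour across an active wall that is not in $\mathcal S$. Moves stay inside a region of $\mathcal S$. Any two adjacent alcoves of one region are related by a move in one direction. An alcove is *terminal* if it admits no move. By (2), this means that
$$\varepsilon b(o)>-m\quad\text{for all its wall roots }b.\tag{3}$$

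Let $b,b'$ be distinct wall roots of an alcove $B$, and let $d\ge2$ be the number of hyperplanes $H_a$ containing $H_b\cap H_{b'}$. The $2d$ alcoves around the corresponding codimension two face of $B$ form two galleries of length $d$ from $B$ to the opposite alcove $B^*$. Each gallery crosses each of the $d$ hyperplanes once. One crosses $H_b$ first and $H_{b'}$ last, and the other does the reverse.

**Lemma 2.** *Suppose that $b,b'$ are active and $H_b\notin\mathcal S$. Then every step of both galleries crosses an active wall. None of the $d$ hyperplanes lies in $\mathcal S$, except possibly $H_{b'}$.*

*Proof.* By $(*)$, each of these hyperplanes is $H_a$ with $a=ib+jb'$ and $i,j\in\mathbb Z_{\ge0}$. It is crossed from the side $a>0$, and $\varepsilon a(o)<0$. If $a\ne b'$ then $i\ge1$. Since $b(o)$ and $b'(o)$ have the same sign, we then have $|a(o)|\ge|b(o)|>m$. ∎

**Lemma 3.** *Let $A$ be a terminal alcove, and let $R$ be the region containing it.*

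*(a) From every alcove of $R$ one can reach $A$ by moves. So $A$ is the only terminal alcove of $R$, and it is the unique alcove of $R$ minimizing $\varepsilon\ell$.*

*(b) Let $b'$ be an affine root that is positive on $R$, vanishes on a facet of $\overline R$, and has $\varepsilon b'(o)<0$. Then $b'$ is a wall root of $A$.*

*Moreover, the regions containing a terminal alcove are all the regions if $\varepsilon=1$, and exactly the bounded regions if $\varepsilon=-1$.*

*Proof.* (a) Let $\mathcal B$ be the set of alcoves from which $A$ can be reached by moves. For $B\in\mathcal B$ put $N(B)=\varepsilon(\ell(B)-\ell(A))\ge0$. We show by induction on $N(B)$ that if $B\in\mathcal B$ and $B\to B''$ is a move, then $B''\in\mathcal B$.

If $N(B)=0$, then $B=A$ and there is no move. Otherwise choose a move $B\to B'$ with $B'\in\mathcal B$. We may assume $B''\ne B'$. By Lemma 2, some alcove $B^*$ can be reached by moves from both $B'$ and $B''$. Applying the induction hypothesis at each step from $B'$ to $B^*$ gives $B^*\in\mathcal B$. Hence $B''\in\mathcal B$.

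Thus $\mathcal B$ is closed under moves, and by definition it is closed under reversed moves. Since $R$ is open and convex, any two of its alcoves are joined by a gallery inside $R$. So $\mathcal B$ contains every alcove of $R$.

(b) Taking a generic point of the facet shows that some alcove of $R$ has $b'$ as a wall root. Choose such an alcove $B$ with $N(B)$ minimal. Suppose $B\ne A$. Then $B$ admits a move across some wall $H_b$, and $b\ne b'$ because $H_{b'}\in\mathcal S$. By Lemma 2, the first $d-1\ge1$ steps of the gallery starting across $H_b$ are moves. They end at an alcove of $R$ having $b'$ as a wall root, contradicting minimality.

For the last assertion, an alcove minimizing $\varepsilon\ell$ in its region is terminal. Such an alcove exists if $\varepsilon=1$ or if the region is bounded. Conversely, if $\varepsilon=-1$ and $R$ contains a terminal alcove, then $\ell$ is bounded on the alcoves of $R$ by (a). So $R$ is bounded. ∎

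The terminal alcoves are therefore the $m$-minimal alcoves of [D] when $\varepsilon=1$, and the $m$-maximal alcoves when $\varepsilon=-1$.

The map $p\mapsto m\rho+\varepsilon p$ permutes the hyperplanes $H_a$, so $B_0=m\rho+\varepsilon A_0$ is an alcove. Using $\theta(\rho)=h-1$ and $t=mh+\varepsilon$, we find
$$\varepsilon\bigl(a_i^t(m\rho+\varepsilon p)-m\bigr)=a_i(p)\qquad(i\in I,\ p\in V).\tag{4}$$
Hence the wall roots of $B_0$ are $\varepsilon(a_i^t-m)$, $i\in I$.

**Lemma 4.** *The map $v\mapsto A^v:=u_v^{-1}B_0$ is a bijection from $C^{(t)}$ onto the set of terminal alcoves. The wall roots of $A^v$ are $b_i=\varepsilon(a_i^t\circ u_v-m)$, and $b_i$ is active if and only if $i\in\operatorname{Sh}(v)$.*

*Proof.* Every alcove equals $u^{-1}B_0$ for a unique $u\in\widetilde W$. Its wall roots $b_i=\varepsilon(a_i^t\circ u-m)$ satisfy
$$\varepsilon b_i(o)=a_i^t(u(o))-m.$$
By (3), the alcove is terminal exactly when $u(o)\in tA_0$. The root $b_i$ is active exactly when $a_i^t(u(o))<m$. Apply Lemma 1(a). ∎

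## 4. Faces

We first assign a region to each face $F$. Let $p\in F$, let $\eta>0$ be small, and put $p'=p+\varepsilon\eta(p-o)$. If an affine root $a$ vanishes at $p$, then $a(p')=-\eta\,\varepsilon a(o)\ne0$. So $p'$ lies in a region, which we call $R(F)$. It is the unique region $R$ with the following property:

$(**)$ *$F\subseteq\overline R$, and $\varepsilon a(o)<0$ for every affine root $a$ that is positive on $R$ and satisfies $F\subseteq H_a\in\mathcal S$.*

Indeed, these conditions prescribe the side of every hyperplane of $\mathcal S$ on which $R$ lies.

We also use a standard fact about arrangements. The closure $\overline R$ of a region is a union of faces, and for each such face $F$, the set $\overline F=\overline R\cap\operatorname{aff}F$ is a face of the polyhedron $\overline R$.

**Lemma 5.** *If $\varepsilon=-1$, then $F$ is bounded if and only if $R(F)$ is bounded.*

*Proof.* If $R=R(F)$ is bounded, so is $F$. Suppose $R$ is unbounded. Then $\overline R$ contains a ray $p+\mathbb R_{\ge0}\xi$ with $p\in F$ and $\xi\ne0$.

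Let $F\subseteq H_a\in\mathcal S$, with $a$ chosen positive on $R$. By $(**)$ and (2), we have $0<a(o)<m$. Applying (2) again gives $H_{a-m}\in\mathcal S$. Since $a-m$ is negative at $p\in\overline R$, it is negative on $R$. Thus $0\le a\le m$ on $\overline R$, and $a$ must vanish on the whole ray.

This holds for every hyperplane of $\mathcal S$ containing $F$. So the ray lies in $\overline R\cap\operatorname{aff}F=\overline F$, and $F$ is unbounded. ∎

**Proposition 6.** *Let $A$ be a terminal alcove in the region $R$. Let $E$ range over the proper subsets of its wall roots that consist of active roots. Let $F_E$ be the face of $\mathcal S$ containing the relative interior of $\overline A\cap X_E$. Then $\operatorname{aff}F_E=X_E$, and $E\mapsto F_E$ is a bijection onto $\{F:R(F)=R\}$.*

*Proof.* The relative interior of $\overline A\cap X_E$ is a face of the arrangement of all $H_a$. So $F_E$ is well defined and is contained in $\overline R$.

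Since $A$ is terminal, its active walls belong to $\mathcal S$. Hence $F_E\subseteq X_E$. As $F_E$ contains a nonempty open subset of $X_E$, we get $\operatorname{aff}F_E=X_E$. The subspace $X_E$ determines $E$, so the map is injective.

By $(*)$, an affine root $a$ that is positive on $R$ and vanishes on $F_E$ is a nonnegative combination of active roots. So $\varepsilon a(o)<0$, and $(**)$ gives $R(F_E)=R$.

Conversely, suppose $R(F)=R$. Let $E$ be the set of affine roots, positive on $R$, that define the facets of $\overline R$ containing $F$. A face of a polyhedron is the intersection of the facets containing it, so
$$\overline F=\overline R\cap\bigcap_{b\in E}H_b.$$
By $(**)$ and Lemma 3(b), every element of $E$ is an active wall root of $A$. The $r+1$ walls of $A$ have no common point, so $E$ is a proper subset of the wall roots. Then $\overline F=\overline R\cap X_E=\overline{F_E}$, and hence $F=F_E$. ∎

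*Proof of Theorem A.* Partition the faces according to $R(F)$. By Lemmas 3 and 5, the faces for which $R(F)$ contains a terminal alcove are all the faces if $\varepsilon=1$, and the bounded faces if $\varepsilon=-1$. By Lemmas 3 and 4, this terminal alcove is $A^v$ for a unique $v\in C^{(t)}$.

By Lemma 4 and Proposition 6, the faces belonging to $v$ are the $F_E$ with $E=\{b_j:j\in J\}$, where $J\subseteq\operatorname{Sh}(v)$ and $J\ne I$. They are distinct, and $F_E$ has codimension $|J|$.

Finally, by (4), the root $b_i$ takes the value $a_i(p_J)$ at the point
$$u_v^{-1}(m\rho+\varepsilon p_J)=v+g_v(m\rho+\varepsilon p_J).$$
So this point lies in the relative interior of $\overline{A^v}\cap X_E$, and $F_E=F(v,J)$. ∎

*Proof of Corollary B.* Fix $J\subsetneq I$. For $K\subseteq J$ we have $t-mc_K=m(h-c_K)+\varepsilon\ge0$. By Lemma 1(c) and inclusion–exclusion, the number of cores with $J\subseteq\operatorname{Sh}(v)$ is
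$$\sum_{K\subseteq J}(-1)^{|K|}(t-mc_K)^r.$$
Sum over $|J|=k$ and apply Theorem A. ∎

*Example.* In type $A_2$ with $m=\varepsilon=1$, the empty partition has $3$-set $\{0,1,2\}$ and differences $1,1,10$. So $\operatorname{Sh}(0)=\{1,2\}$. Its four markings give the region $\{\alpha_1>1,\ \alpha_2>1\}$, the two rays bounding it, and its vertex.

*Remark.* Split an alphabet of $mh+1$ letters into blocks of sizes $mc_0,\dots,mc_r$ and one extra letter. Corollary B says that $f_k^+$ counts words of length $r$ together with $k$ marked blocks, each of which the word uses. In type $A$ with $m=1$, these are the marked functions of Athanasiadis and Levear.

## 5. Flats: proof of Theorem C

We use the finite field method [A1]. Combining it with a dilated alcove is an idea used for characteristic polynomials in [A3, Y2].

Both sides of the main identity are polynomials in $q$, so it suffices to prove it for all large primes $q>mh$. Write the equations of $\mathcal S$ in a $\mathbb Z$-basis of $Q$. Take $q$ so large that, for every subsystem of these equations, the coefficient matrix and the augmented matrix keep their ranks modulo $q$.

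For $v\in Q/qQ$, the equations holding at $v$ modulo $q$ are then exactly those holding on a unique flat $X(v)$. Moreover $\#\{v:X(v)\subseteq X\}=q^{\dim X}$ for every flat $X$. Möbius inversion gives $\#\{v:X(v)=X\}=\chi_X(q)$. By Lemma 1(b),
$$\sum_X\varphi(\Psi_X)\chi_X(q)=\sum_{v\in C^{(q)}}\varphi(\Psi_{X(v)}).\tag{5}$$

**From the sum to an integral.** For $y\in V$ put
$$\Psi(y)=\{\alpha\in\Phi:\ |\alpha(y)+kq|<m\text{ for some }k\in\mathbb Z\}.$$
This map is $W$-equivariant and constant on each alcove.

By (2), we have $\alpha\in\Psi_{X(v)}$ exactly when some affine root $a$ with linear part $\alpha$ satisfies $a(v)\in q\mathbb Z$ and $|a(o)|<m$. Now $a(o)=\alpha(o-v)+a(v)$, and $a(v)$ runs through all integers as the constant term of $a$ varies. Therefore
$$\Psi_{X(v)}=\Psi(o-v)=g_v\Psi(y_v).$$
By the $W$-invariance of $\varphi$ and Lemma 1(a), the sum (5) equals
$$\int_{qA_0}\varphi(\Psi(y))\,dy.\tag{6}$$

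**Evaluating the integral.** For $y\in qA_0$ lying on no $H_a$, put $J=\{i:a_i^q(y)<m\}$ and $s_j=a_j^q(y)/m$ for $j\in J$. Since $\sum c_ia_i^q=q>mh$, we have $J\ne I$.

Each function $\alpha+kq$ equals $\pm\sum_i n_ia_i^q$ with $n_i\in\mathbb Z_{\ge0}$. Conversely, any such combination whose linear part is a root has the form $\alpha+kq$. Its absolute value at $y$ is less than $m$ exactly when $n_i=0$ for $i\notin J$ and $\sum_{j\in J}n_js_j<1$. Thus $\Psi(y)=\Psi_J(s)$.

Use the coordinates $z_i=c_ia_i^q(y)$, whose sum is $q$. Our measure $dy$ is $r!$ times Lebesgue measure in any $r$ of them. Fix $J$ and $s$, so that $z_j=mc_js_j$ for $j\in J$. The numbers $z_i-mc_i$ for $i\notin J$ then range over all positive tuples with sum
$$T=q-mh+m\sum_{j\in J}c_j(1-s_j)>0.$$
In any $r-|J|$ of these coordinates, this set has Lebesgue measure $T^{r-|J|}/(r-|J|)!$. Substituting in (6) proves the main identity.

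**Parts (a)–(c).** The span of $\Psi_X$ has dimension $\operatorname{codim}X$. The span of $\Psi_J(s)$ has dimension $|J|$, since $\Psi_J(s)$ contains $\alpha_j$ for all $j\in J$.

For (a), let $\varphi(\Psi)$ be $1$ if $\Psi$ spans a space of dimension $k$, and $0$ otherwise. With $x_j=mc_j(1-s_j)$, the term of a $k$-set $J$ becomes the integral of
$$\Bigl(\prod_{j\in J}\frac{\partial}{\partial x_j}\Bigr)\Bigl(q-mh+\sum_{j\in J}x_j\Bigr)^r$$
over the box $\prod_{j\in J}(0,mc_j)$. This equals $\sum_{K\subseteq J}(-1)^{k-|K|}(q-mh+mc_K)^r$.

For (b), use the same $\varphi$, or the indicator function of one $W$-orbit of subsets of rank $k$. Each $\chi_X$ is monic of degree $\dim X$, so comparing coefficients of $q^{r-k}$ gives both statements.

For (c), note that $|\Psi_X|/2$ is the number of hyperplanes of $\mathcal S$ containing $X$. The sets $\Psi_J(s)$ do not depend on $m$, so the right side of the main identity is homogeneous of degree $r$ in $(q,m)$. ∎

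By Zaslavsky's theorem [Z], a flat $X$ is the affine span of $(-1)^{\dim X}\chi_X(-1)$ faces, of which $(-1)^{\dim X}\chi_X(1)$ are bounded. Setting $q=\mp1$ in (a) therefore gives a second proof of Corollary B, independent of Sections 3 and 4.

## 6. Weyl group symmetry and Davis's bijections

Again let $t=mh+\varepsilon$. Through Lemma 1(b), the group $W$ acts on $C^{(t)}\cong Q/tQ$. Our labelling of terminal alcoves is compatible with this action.

**Proposition 7.** *Let $v,v'\in C^{(t)}$ and $\pi\in W$. If $\pi A^v$ is terminal, then $\pi v\in C^{(t)}$ and $\pi A^v=A^{\pi v}$. Conversely, if $v'\equiv\pi v\pmod{tQ}$, then $A^v$ and $A^{v'}$ lie in the same $W$-orbit.*

*Proof.* We have $\pi A^v=(u_v\pi^{-1})^{-1}B_0$ and $u_v\pi^{-1}(x)=(\pi g_v)^{-1}(x-\pi v)$. The first assertion follows from Lemma 4.

For the second, the points $u_v(0)=-g_v^{-1}v$ and $u_{v'}(0)=-g_{v'}^{-1}v'$ lie in $t\overline{A_0}$, because the alcoves $u_vA_0$ and $u_{v'}A_0$ lie in $tA_0$. These two points are conjugate under $tQ\rtimes W$, so they are equal. Hence $u_{v'}^{-1}u_v$ fixes $0$ and belongs to $W$. It carries $A^v$ to $A^{v'}$. ∎

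We now restate Davis's map in a form that makes sense in every type. Put $z=-\varepsilon m\rho$, and let $W$ act on $Q$ by
$$\pi\cdot_tx=z+\pi(x-z).$$
This preserves $Q$ because $z\in P$. In type $A$, the simple reflection $s_i$ acts by
$$(x_i,x_{i+1})\mapsto(x_{i+1}-\varepsilon m,\ x_i+\varepsilon m).$$
On the $n$-set it adds $\varepsilon t$ to the element congruent to $i-1$ modulo $n$, and subtracts $\varepsilon t$ from the element congruent to $i$. This is the level $t$ action of [D].

Given a terminal alcove $wA_0$, write $w=\pi w'$ with $\pi\in W$ and $w'A_0$ dominant. Let $\sigma\in W$ be the linear part of $w'^{-1}$. Davis's map is
$$D(w)=(\sigma\pi\sigma^{-1})\cdot_t w'^{-1}(0)\ \in\ Q/tQ\cong C^{(t)}.$$

By the classification of root systems, every prime dividing $[P:Q]$ divides $h$. So $t$ is coprime to $[P:Q]$, and we may identify $Q/tQ$ with $P/tP$.

**Proposition 8.** *If $wA_0=A^v$, then $D(w)=z-\sigma v$ in $P/tP$. Consequently, in every type, $D$ is a bijection from the minimal alcoves onto $C^{(mh+1)}$ when $\varepsilon=1$, and from the maximal alcoves onto $C^{(mh-1)}$ when $\varepsilon=-1$.*

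*Proof.* Since $w'^{-1}(0)-z=-\sigma(w'(z))$, we have $D(w)=z-\sigma(w(z))$.

For $1\le i\le r$, the function $a_i\circ w^{-1}$ is a wall root of $A^v$, and its value at $w(z)$ is $-\varepsilon m$. By Lemma 4 and $u_v(v)=0$, every wall root of $A^v$ takes at $v$ a value congruent to $-\varepsilon m$ modulo $t$. The linear parts of the $r$ functions $a_i\circ w^{-1}$ form a simple system of $\Phi$. Hence $w(z)-v\in tP$, which proves the formula.

The element $\sigma$ depends only on the $W$-orbit of $wA_0$. By Proposition 7, it is constant as $v$ runs through a $W$-orbit in $Q/tQ$. So $v\mapsto\sigma v$ permutes each orbit, and $D$ is a bijection by Lemma 4. ∎

Thus the two main theorems of [D] are the case $\Phi=A_{n-1}$, $J=\emptyset$ of Theorem A, after the explicit relabelling $v\mapsto z-\sigma v$ of the cores.
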